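\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\R}{\mathbf R}
\newcommand*{\di}{\mathrm d}
\newcommand*{\TB}{\overline{tb}}

\begin{document}

\title{Maximal Thurston--Bennequin number of weakly $+$adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\'alm\'an showed that every $+$adequate link has a front with a ruling. We extend this to diagrams in which adequacy may fail at any number of crossings, provided these lie along one path of a state graph and are not bypassed by short paths. The Legendrian links we construct have exact Lagrangian fillings, and their Thurston--Bennequin number is given by a simple formula. It follows that all almost positive links are Lagrangian fillable, which answers a question of Tagami, and that every link of Turaev genus one or its mirror has a ruling. We also show that the formula fails if the path hypothesis is dropped.
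\end{abstract}

The maximal Thurston--Bennequin number $\TB(L)$ of an oriented link $L$ is the largest value of $tb$, the writhe minus half the number of cusps, among the fronts\footnote{Our contact form is $\di z-y\,\di x$ and fronts are drawn in the $xz$--plane. See \cite{kalman} for rulings and the Kauffman bound. Diagrams lie on $S^2$ and are connected; split unions can be treated one part at a time.} that represent $L$. The usual way to compute it is to find a front with an ungraded ruling. By a theorem of Rutherford \cite{ruth}, such a front attains the Kauffman bound, so its $tb$ is maximal.

Maximal fronts were constructed by Tanaka \cite{tanaka} for positive links and by Ng \cite{ng} for alternating links. K\'alm\'an \cite{kalman} covered both classes by finding a front with a ruling for every $+$adequate link. Exact Lagrangian fillings were later found by Hayden and Sabloff \cite{hs} for positive links, and by Chen, Crider-Phillips, Reinoso, Sabloff and Yao \cite{chen} for $+$adequate knots. Less is known one crossing change away from these classes. Dasbach and Lowrance \cite{dl} determined $\TB$ of $A$--almost alternating links up to an error of one. Tagami \cite{tagami} asked whether every almost positive link is Lagrangian fillable, and proved this for one of the two types of almost positive diagram.

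In this note we extend K\'alm\'an's theorem far enough to settle both problems. Our hypothesis is modeled on a theorem of Feller, Lewark and Lobb \cite{fll}: a canonical Seifert surface is quasipositive if and only if every cycle of its signed Seifert graph has positive weight. The idea of removing a negative crossing along a cut of the graph goes back to Murasugi and Przytycki \cite{mp}, and that of finding disjoint cuts from a distance function to Seb\H o \cite{sebo}. The fillings come from pinching eyes, as in \cite{hs}.

\begin{definition}
A \emph{state} $\sigma$ of a diagram $D$ is a choice of splicing at every crossing. It produces $|\sigma|$ disjoint \emph{circles}. We record each crossing by an \emph{edge}, a short arc whose two \emph{feet} lie on the two new segments. This is a \emph{$+$edge} if the splicing is the one that is horizontal when the crossing is drawn as in a front (the $A$--splicing), and a \emph{$-$edge} otherwise. The circles and edges form a graph $G$. The state with only $+$edges is $s_+(D)$, and $D$ is \emph{$+$adequate} if the graph of $s_+(D)$ has no loops.
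\end{definition}

In the Seifert state, the sign of an edge is the sign of its crossing. An \emph{ear} of a path $P$ in $G$ is a path that has its two ends, and nothing else, in common with $P$.

\begin{definition}\label{def:weak}
A state is \emph{weakly $+$adequate} if $G$ has no loops and contains a path $P$ such that
\begin{itemize}
\item every $-$edge lies on $P$, and
\item every ear whose ends are separated on $P$ by $k\ge1$ $-$edges has at least $k+2$ edges.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:cycle}
If $D$ is $+$adequate, then $s_+(D)$ is weakly $+$adequate, with $P$ a single vertex. More generally, give $\pm$edges the weight $\pm1$, and say that $\sigma$ satisfies the \emph{cycle condition} if every cycle of $G$ has total weight at least $2$. For $s_+(D)$ this is $+$adequacy, and for the Seifert state it is the condition of \cite{fll}. If the cycle condition holds and the $-$edges form a path, then $\sigma$ is weakly $+$adequate. Proposition \ref{prop:false} shows that the cycle condition alone is not enough for what follows.
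\end{remark}

\begin{theorem}\label{thm:main}
Let $D$ be a diagram of $L$, of writhe $w(D)$, that has a weakly $+$adequate state $\sigma$ with $b$ $-$edges. Then $L$ has a Legendrian representative with a decomposable exact Lagrangian filling and an ungraded ruling. The Kauffman bound is therefore sharp for $L$, and
\begin{equation}\label{eq:tb}
\TB(L)=w(D)-|\sigma|+2b=w(D)-|s_+(D)|+b.
\end{equation}
If $\sigma$ is the Seifert state, then the filling is oriented.
\end{theorem}

The case $b=0$ contains K\'alm\'an's theorem, which we do not use in the proof. Besides Rutherford's theorem we need two standard facts. A \emph{pinch} replaces two vertically adjacent strands of a front by a pair of cusps facing each other.
\begin{itemize}
\item[(A)] Suppose pinches and Legendrian isotopies turn $\Lambda$ into the standard unlink of unknots with $tb=-1$. Then $\Lambda$ has an exact Lagrangian filling, called decomposable, which is oriented if all pinched pairs of strands are oppositely directed \cite{bst,ehk}. Moreover, $\Lambda$ has an ungraded ruling (Atiponrat; see \cite[Section 3]{chen}).
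\item[(B)] A Legendrian link that is smoothly an unlink, and whose components all have $tb=-1$, is Legendrian isotopic to the standard one. This is the theorem of Eliashberg and Fraser \cite{ef}, applied after separating the components by convex spheres.
\end{itemize}

\begin{proof}
\emph{Step 1.} We will draw fronts on a cylinder. Give $\R^2_{xy}\times(\R/2\pi\mathbf Z)_z$ the contact form $\di z-y\,\di x$ and put $\zeta=(x+iy)/\sqrt2$. The map
\[
(x,y,z)\mapsto\big(\zeta,\,e^{i(z-xy/2)}\big)\big/\sqrt{1+|\zeta|^2}
\]
is a contactomorphism onto the complement of a great circle in the standard $S^3$. It takes the cylinder $y=0$ to a great sphere minus two points. So a front on the cylinder defines a Legendrian link in $S^3$, whose link type is found by viewing the front as a diagram on $S^2$. Its $tb$ is given by the usual formula. Pinches are local and have their usual meaning.

\emph{Step 2.} Call a simple closed curve in $S^2$ a \emph{level} if it misses the edges and meets each circle either in two transverse points or not at all. We use two lemmas, which are proved after the theorem.

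Lemma \ref{lem:cut} gives disjoint annuli $T_1,\dots,T_b$, bounded by levels and arranged in order from left to right, such that $T_i$ contains the $i$-th $-$edge $e_i$. Remove a small empty disc from each end of the sphere. What remains outside the $T_i$ is a union of annuli that contain only $+$edges. By Lemma \ref{lem:sweep}, the parts of $D$ in these annuli can be drawn as fronts on cylinders.

By Lemma \ref{lem:cut}, the part of $D$ in $T_i$ looks like the left of Figure \ref{fig:flype}. It consists of a \emph{band} of two strands with one crossing, and a tangle in a rectangle $Q$. Since $e_i$ is a $-$edge, the crossing is a right-handed half twist of the band. The tangle has a bundle $X$ of ends on the left and a bundle $Y$ of $n_i$ ends on the right.

No circle meets both of these sides, so $\partial Q$ is a level. Hence Lemma \ref{lem:sweep} redraws the tangle as a front $Q'$ with all its ends on the left, $Y$ above $X$. The original tangle is recovered by bending $Y$ over the top of $Q'$ to the right, flat in the plane.

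\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (1.2,1) rectangle (2.8,2.6); \node at (2,1.8){$Q$};
\draw[line width=2pt] (0,1.8)--(1.2,1.8) (2.8,1.8)--(4,1.8);
\node[above] at (.5,1.8){$X$}; \node[above] at (3.5,1.8){$Y$};
\draw (0,-.3)--(1.4,-.3) .. controls (2,-.3) and (2,.2) .. (2.6,.2)--(4,.2);
\draw[white,line width=4pt] (1.4,.2) .. controls (2,.2) and (2,-.3) .. (2.6,-.3);
\draw (0,.2)--(1.4,.2) .. controls (2,.2) and (2,-.3) .. (2.6,-.3)--(4,-.3);
\draw[->] (4.7,1.2)--(5.7,1.2);
\begin{scope}[xshift=6.4cm]
\draw (3.4,1.1) rectangle (5,2.9); \node at (4.2,2){$Q'$};
\draw[line width=2pt] (0,1.5)--(3.4,1.5);
\draw[white,line width=6pt] (.8,2.3) .. controls (2,2.3) and (1.9,.7) .. (3.2,.7);
\draw[line width=2pt] (3.4,2.6) .. controls (2.4,2.6) and (1.8,2.3) .. (.8,2.3);
\draw[line width=2pt] (.8,2.3) .. controls (2,2.3) and (1.9,.7) .. (3.2,.7)--(6,.7);
\draw (0,.2)--(6,.2) (0,-.3)--(6,-.3);
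\node[below] at (.4,1.5){$X$}; \node[above] at (5.6,.7){$Y$};
\end{scope}
\end{tikzpicture}
\caption{The tangle in $T_i$ and the front that replaces it. A thick curve stands for a bundle of vertical translates.}
\label{fig:flype}
\end{figure}

\emph{Step 3.} We treat $i=b,\dots,1$ in turn, so that everything to the right of $T_i$ is already a front. That part of the link is attached only through the band and $Y$. Flype it, that is, rotate it by $\pi$ about an axis through the band and $Y$. This removes the crossing from the band and puts a right-handed half twist into $Y$. It acts on the part to the right by $(x,y,z)\mapsto(x,-y,-z)$, so that part is still a front.

We claim that the new tangle in $T_i$ is represented by the front on the right of Figure \ref{fig:flype}. There the strands of $Y$ are vertical translates of one arc, which leaves $Q'$, turns at a left cusp, crosses over $X$, and runs below $Q'$.

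The returning part of $Y$ is an overpass, so we may slide it up across $Q'$. This gives the flat bend with one positive curl, which is a right-handed full twist of the bundle. At the cusp, any two translates cross once, and they do so negatively when directed alike. This is a left-handed half twist. The sum is a right-handed half twist, as claimed. We obtain a Legendrian representative $\Lambda$ of $L$.

\emph{Step 4.} Let $\phi\in\{0,\pm2\}$ be the number of strands of the band directed to the right minus the number directed to the left. The same count is $-\phi$ for $X$, and also for $Y$ at the right side of $T_i$.

The crossing we removed had sign $(\phi^2-2)/2$. The crossings of $Y$ over $X$ contribute $\phi^2$ to the writhe, and those at the cusp contribute $-(\phi^2-n_i)/2$. All other crossings keep their signs. So the writhe has increased by $n_i/2+1$.

Lemma \ref{lem:sweep} gives each circle two cusps, except that each band takes the place of two cusps in all. The bundles add $\sum n_i$ more. Thus
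\[
tb(\Lambda)=w(D)+\sum_i\Big(\frac{n_i}2+1\Big)-\frac12\Big(2|\sigma|-2b+\sum_i n_i\Big)=w(D)-|\sigma|+2b.
\]
The $-$edges form a forest, so resplicing each of them merges two circles. Hence $|s_+(D)|=|\sigma|-b$.

\emph{Step 5.} Consider the following vertical slices of our front. In each cylinder of Step 2, take the two boundary circles and one circle between any two consecutive crossings. In each rectangle $Q'$, take the left side and one vertical segment between any two consecutive crossings.

The state circles pair up the strands in a slice. Since the circles are disjoint, no two pairs alternate. So we can pinch all pairs, innermost first, after cutting each circular slice at a point; on $\partial T_i$ we choose that point next to the band. In the Seifert state, the two strands of a pair are oppositely directed.

The front falls into pieces. A piece inside one of the cylinders of Step 2, or inside some $Q'$, consists of closed curves with two cusps each, of which at most two are joined by a crossing. Such a crossing is nugatory and positive. So the piece is an unlink, and each component has $tb=0-1$ or $tb=1-2$.

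The remaining part of $T_i$ consists of crossingless two-cusp unknots, coming from the band and from $X$, and of the bundle $Y$, which lies over them. The bundle is closed up at both ends by the same pairing, so untwisting it shows that it is an unlink. Each of its components has four cusps and one positive self-crossing.

Altogether we have an unlink whose components have $tb=-1$. By (B) and (A), $\Lambda$ has the required filling and a ruling. By Rutherford's theorem, $tb(\Lambda)=\TB(L)$.
\end{proof}

The first lemma plays the role of the Mondrian diagrams of \cite{ng,kalman}. We need it on an annulus and with prescribed ends.

\begin{lemma}\label{lem:sweep}
Suppose $G$ has no loops, and let $A$ be an annulus that is bounded by levels $\ell$ and $\ell'$ and contains only $+$edges. Then $A$ can be identified with $[0,1]\times S^1$ so that $D\cap A$ becomes a front in which all vertical circles that avoid the crossings and cusps are levels. A state circle contained in $A$ gets two cusps, an arc with both ends on $\ell$ or both on $\ell'$ gets one, and an arc from $\ell$ to $\ell'$ gets none.

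The same holds for a disc bounded by a level, with the front drawn in a rectangle. All ends then lie on the left side, in their order along the level from any chosen point.
\end{lemma}

\begin{proof}
The second statement follows from the first. Remove a small disc near the chosen point, add an auxiliary small circle that crosses both boundary curves, and cut the resulting cylinder along one of its strands.

A \emph{face} is a component of the complement in $A$ of the circles and edges. A \emph{strand} is an arc of a circle followed from $\ell$ into $A$. We move $\ell$ toward $\ell'$ by three moves, each of which takes levels to levels.
\begin{itemize}
\item \emph{Birth:} push $\ell$ through a face and slightly across a circle that is disjoint from $\ell$.
\item \emph{Death:} push $\ell$ across a face bounded by an arc of $\ell$ and an arc of a circle that carries no feet.
\item \emph{Crossing:} push $\ell$ across a face bounded by an arc of $\ell$, two strands and an edge, and across that edge, provided the strands carry no earlier feet on either side.
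\end{itemize}
These produce a left cusp, a right cusp and, since the edge is a $+$edge, a front crossing. Each circle is born at most once and dies at most once. So it suffices to find a move whenever $A$ contains anything other than arcs from $\ell$ to $\ell'$ without feet.

Suppose no birth is possible. Erase the circles disjoint from $\ell$ and the edges ending on them. This does not change the faces that touch $\ell$. Nor does it remove the first foot on any strand, since that foot belongs to an edge bordering such a face. So we may assume that every circle meets $\ell$. It then meets $A$ in two arcs from $\ell$ to $\ell'$, or in one \emph{turnback} with both ends on $\ell$.

Fix a point of $\ell'$ off the circles, and let the \emph{inside} of a circle be the side that misses this point. The inside meets $A$ in a disc. A \emph{region} is a component of the complement of the circles, and its \emph{depth} is the number of circles that have it inside. Of the circles bounding a region, at most one has it inside. We call that one the \emph{parent} and the others \emph{children}.

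A \emph{bay} of a region $\Omega$ is a disc cut off from $A$ by a path with both ends on $\ell$, where the path is either the turnback of the parent or consists of two strands joined by an edge lying in $\Omega$. A bay lies inside the parent, if there is one. Call it \emph{clear} if no edge outside the parent has a foot on the path.

Clear bays exist. If $A$ contains edges, take one in a region of least possible depth and follow its two circles to $\ell$. Otherwise take any turnback. Choose a clear bay $\Delta$ whose region $\Omega$ is as deep as possible and, subject to this, such that $\Delta$ is minimal under inclusion. Let $t$ be the edge on its boundary path, if there is one.

Because the depth is maximal, no child of $\Omega$ is a turnback without feet, and the first foot on any strand of a child belongs to an edge in $\Omega$. Indeed, an edge inside the child would lead to a different circle, as there are no loops, and following that circle to $\ell$ would give a deeper clear bay.

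Because $\Delta$ is minimal, it contains no edge of $\Omega$ other than $t$, and neither of its strands continues into $\Delta$ beyond $t$. In either case we could follow circles within $\Delta$ back to $\ell$ and get a smaller clear bay. In particular, $\Delta$ lies on the $\Omega$--side of its boundary path.

If the interior of $\Delta$ met a circle, it would contain the turnback of a child, and no edge of $\Omega$ would have a foot on that turnback. This was excluded, so $\Delta$ is a face. A side of $\Delta$ on a child has no foot before $t$, because its first foot belongs to an edge of $\Omega$. A side on the parent has none either, because $\Delta$ is clear. Hence a death or a crossing move is possible.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\sigma$ be weakly $+$adequate, with $-$edges $e_1,\dots,e_b$ in their order along $P$. There are disjoint, consecutively nested levels $\ell_1^-,\ell_1^+,\dots,\ell_b^-,\ell_b^+$ such that no circle meets both $\ell_i^-$ and $\ell_i^+$. The annulus $T_i$ between these two is a union of two rectangles running from $\ell_i^-$ to $\ell_i^+$, whose common sides miss the circles and edges. One rectangle contains just $e_i$ and short arcs of its two circles. The other contains only $+$edges.
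\end{lemma}

\begin{proof}
For a vertex $u$ of $P$, let $f(u)$ be the number of $-$edges that precede it. For a vertex $v\notin P$, put
\[
f(v)=\min\big(b,\ \min_\pi\,(f(u)+|\pi|-1)\big),
\]
where $\pi$ runs over the paths from $v$ that meet $P$ only at their other end $u$, and $|\pi|$ is the number of edges.

We claim that $f$ is constant along each $+$edge with an end $u\in P$. If the other end $v$ is on $P$, the edge belongs to $P$ or is an ear of length one, and the claim follows. Otherwise $f(v)\le f(u)$. Strict inequality would give a path $\pi$ from $v$ to some $u'\in P$ with $k=f(u)-f(u')\ge|\pi|$, and hence an ear with at most $k+1$ edges. This proves the claim. It follows that $f$ changes by at most one along every edge.

For $1\le i\le b$, the subgraph spanned by $\{f<i\}$ is connected, as one sees by following minimizing paths to $P$. Let $R_i$ be the component of $\{f\ge i\}$ that contains the part of $P$ after $e_i$. The complement of $R_i$ is also connected, and $R_1\supset\dots\supset R_b$. Every edge leaving $R_i$ joins the values $i$ and $i-1$. So these $b$ cuts are disjoint, and $e_i$ is the only edge of the $i$-th cut with an end on $P$.

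Take a thin neighborhood of the circles and edges of the complement of $R_i$, and let $\gamma_i$ be its boundary component facing $R_i$. This simple closed curve misses the circles and crosses exactly the edges of the $i$-th cut, once each. The curves $\gamma_i$ can be taken disjoint and nested. We say that $R_i$ is to the right of $\gamma_i$.

Let $I$ be $\gamma_i$ minus a short arc around its crossing with $e_i$. We \emph{grow} $I$ to the right as follows. Add the parts of the edges that leave $I$ on that side. Whenever two of them end on the same circle $u$, they bound, together with an arc of $I$ and an arc of $u$, a disc on that side of $I$ whose interior misses $u$. Add this \emph{pocket} with its contents.

Each circle $u$ that has been reached, but is not contained in a pocket, now meets our set in a point or an arc $I_u$. Repeat the operation with $I_u$ in place of $I$, using the edges that leave it on the far side of $u$. As there are no loops, these edges end on new circles nested within that side, so the process stops.

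Let $Z_i^+$ be the result, together with $\gamma_i$ and the right half of $e_i$. This set retracts onto $\gamma_i$ and meets each circle in a connected set. It contains every edge that it touches, apart from the left halves of the edges in the cut. So the right boundary of a thin neighborhood of $Z_i^+$ is a level $\ell_i^+$, and it meets only circles of $R_i$. Define $Z_i^-$ and $\ell_i^-$ by growing $I$ to the left.

The circles reached directly from $I$ are not on $P$. The part of $P$ after $e_i$ therefore stays out of the pockets and out of the far sides of these circles. The same holds on the left, and this gives the stated description of $T_i$.

It remains to show that $Z_i^+$ and $Z_{i+1}^-$ are disjoint. The curve $\gamma_{i+1}$ meets $P$, and it crosses no circle, no edge of the $i$-th cut, and not $\gamma_i$. So it, too, stays out of the pockets and far sides grown from $\gamma_i$, and vice versa.

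If two arcs being grown lie outside each other's pockets, then so do the edges leaving them. Hence their pockets are disjoint, and so are the two arcs they produce on a circle reached by both. These two arcs again lie outside each other's pockets, while the far sides of distinct circles are disjoint. Induction on the stages of growth finishes the proof.
\end{proof}

\begin{corollary}\label{cor:ap}
Every almost positive link has a Legendrian representative with an oriented exact Lagrangian filling.
\end{corollary}

\begin{proof}
The Seifert state of an almost positive diagram has exactly one $-$edge $e$, and its graph is bipartite. If no edge is parallel to $e$, then every ear of $e$ has at least three edges and Theorem \ref{thm:main} applies. The case in which some edge is parallel to $e$ is Tagami's theorem \cite[Theorem 1.6]{tagami}.
\end{proof}

When there is a single $-$edge, we can also compute $\TB$ in most cases where the ear condition fails.

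\begin{corollary}\label{cor:one}
Suppose that a state of $D$ has exactly one $-$edge $e$, no loops, and no edge parallel to $e$. Let $t$ be the number of circles adjacent to both ends of $e$. Then
\[
\TB(L)=\begin{cases}w(D)-|s_+(D)|+1&\text{if }t=0,\\ w(D)-|s_+(D)|&\text{if }t\ge2.\end{cases}
\]
\end{corollary}

\begin{proof}
The first case is Theorem \ref{thm:main}. Let $t\ge2$, put $m=|s_+(D)|$, and let $a,a'$ be the ends of $e$. Let $D_0$ and $D_1$ be the diagrams obtained by splicing the crossing at $e$ as in $s_+(D)$ and in the other way. Both are $+$adequate, with graphs $G/e$ and $G-e$.

Take a curve that separates the component of $G-a$ containing $a'$ from the rest of $G$, and grow it toward $a'$ as in Lemma \ref{lem:cut}. We get a level that misses $a$ and meets $a'$ next to the foot of $e$. It is also a level for $s_+(D_0)$. Apply Lemma \ref{lem:sweep} to $D_0$ on both of its sides, and reinsert the crossing at the level. This draws $D$ as a front with $2m$ cusps, so $\TB(L)\ge w(D)-m$.

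For the converse we use Ng's bound \cite{ng}. In the unshifted gradings of the Khovanov complex of $D$, it says that $\TB(L)\le w(D)+j-i$ whenever the homology in bidegree $(i,j)$ is nonzero. Write $\langle D\rangle$ for the graded Euler characteristic. A $+$adequate diagram with $V$ circles and $E$ pairs of adjacent circles has
\[
\langle\,\cdot\,\rangle=q^{-V}\big(1+(V-E)q^2+O(q^4)\big)
\]
by \cite{dlin}. The graph $G/e$ has $m$ vertices, and it has $t$ fewer adjacent pairs than $G-e$, which has $m+1$ vertices. So the coefficient of $q^{2-m}$ in $\langle D\rangle=\langle D_0\rangle-q\langle D_1\rangle$ is $t-1>0$. (For almost alternating diagrams this computation is in \cite{dl0}.)

Hence there is homology with $j=2-m$ and $i$ even. We have $i\ne0$, because the component of the differential along $e$ out of degree $0$ is a comultiplication and thus injective. So $i\ge2$ and $\TB(L)\le w(D)-m$.
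\end{proof}

An almost alternating diagram has a checkerboard state whose only $-$edge is the dealternator. The diagrams called $A$--almost alternating in \cite{dl} are ones in which that edge is not a loop, has no parallel edge, and has $t=0$. Any loops come from nugatory crossings, and untwisting these changes the graph in no other way. For such diagrams, Dasbach and Lowrance proved that $\TB-w(D)+|s_+(D)|$ is $0$ or $1$. They also proved that a link of Turaev genus one, or its mirror, is $+$adequate or $A$--almost alternating. Theorem \ref{thm:main} thus gives the following.

\begin{corollary}
If $D$ is a reduced $A$--almost alternating diagram of $L$, then $\TB(L)=w(D)-|s_+(D)|+1$. Every non-split link of Turaev genus one, or its mirror, has a Legendrian representative with a ruling and an exact Lagrangian filling.
\end{corollary}

\begin{example}
Let $L$ be a link that is not positive and has an almost positive diagram $D$ with no edge parallel to the negative one. The knot $10_{145}$ is an example \cite{tagami}. Theorem \ref{thm:main} applies to $L$, but $L$ is not $+$adequate.

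Indeed, by \eqref{eq:tb}, the lowest quantum degree in the Khovanov complex of $D$ is $\TB(L)-2$. In that degree there are two generators, given by $s_+(D)$ and the Seifert state, and they cancel. So there is no homology below degree $\TB(L)$. A $+$adequate diagram with $c_-$ negative crossings has homology in degree $\TB(L)-c_-$, so it would have to be positive.
\end{example}

\begin{example}\label{ex:torus}
The number $k+2$ in Definition \ref{def:weak} cannot be lowered to $k+1$. The standard diagram of the $(3,3,-2)$ pretzel knot, which is the negative $(3,4)$ torus knot, has a state consisting of a path of two $-$edges and two ears of length three. Here \eqref{eq:tb} would give $-8-7+4=-11$. But this knot has $\TB=-12$ \cite{eh}, and it has no ruling \cite{fuchs}.
\end{example}

In view of Remark \ref{rem:cycle}, one would most like \eqref{eq:tb} to hold under the cycle condition alone. That condition forces the $-$edges to form a forest. The following shows that, apart from one undecided case, paths are the only forests for which it suffices.

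\begin{proposition}\label{prop:false}
Let $N$ be a forest without isolated vertices that has at least three edges and is not a path. There is a diagram whose Seifert state satisfies the cycle condition, has $-$edges forming a copy of $N$, and violates \eqref{eq:tb}. Its link bounds a quasipositive canonical Seifert surface but has no oriented exact Lagrangian filling.
\end{proposition}

\begin{proof}
Start with a closed positive braid on $s$ strands in which two strands form a trefoil $K$ with three self-crossings, and each of the other $s-2$ strands closes up to an unknot without self-crossings. One example is $\sigma_1^3$. For others, let the two strands travel side by side across the remaining ones and back, and insert their three crossings anywhere along the way.

In the Seifert state, replace each of the three edges $uu'$ at the self-crossings of $K$ by a $-$edge $uv$, where $v$ is a new circle, and two parallel paths of two $+$edges from $v$ to $u'$. The result is the Seifert state $\sigma$ of a diagram $D$, with $|\sigma|=s+9$ and $b=3$. It satisfies the cycle condition, since both new paths from $u$ to $u'$ have weight $1$. Formula \eqref{eq:tb} predicts $w(D)-s-3$.

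Each replacement adds an unknotted component without self-crossings, running around the new $4$--cycle. Deleting that component leaves the old crossing switched. So the link of $D$ consists of a left-handed trefoil, for which $\TB=-6$, and $s+1$ unknots. The crossings between distinct components contribute $w(D)+3$. Every Legendrian representative therefore has
\[
tb\le-6-(s+1)+w(D)+3=w(D)-s-4.
\]

The canonical surface $F$ of $D$ is quasipositive by \cite{fll}, so it maximizes the Euler characteristic among oriented surfaces without closed components that the link bounds in the $4$--ball \cite{rudolph}. An oriented Lagrangian filling $\Sigma$ would give $tb=-\chi(\Sigma)\ge-\chi(F)=w(D)-s-3$ \cite{chantraine}, which is impossible.

We may choose which end of each replaced edge is $u$. With $s=2$, the $-$edges then form either a star with three edges, or a path of two edges and a disjoint edge. With larger $s$ they can be three disjoint edges, arbitrarily far apart. Every $N$ in the statement arises from one of these three configurations by attaching pendant edges, using $+$edges to reach new components. A pendant edge is a kink in the diagram, and it changes neither the link nor the right side of \eqref{eq:tb}.
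\end{proof}

Two cases remain open. We do not know whether the cycle condition implies \eqref{eq:tb} for two disjoint $-$edges, except when Definition \ref{def:weak} applies. We also have no formula for $t=1$ in Corollary \ref{cor:one}. That case includes an almost alternating diagram of the knot in Example \ref{ex:torus}, so rulings alone cannot settle it.

\end{document}
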